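\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}

\title{Multivariate Gamma Laws below Royen's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-variate gamma distribution exists for every covariance matrix when the number of degrees of freedom exceeds $\lfloor (p-1)/2\rfloor$. Royen proved this and asked whether existence can fail in the unit interval below his bound. We give a partial answer. For odd $p$, one sign condition on the inverse covariance matrix lowers the bound by one. The same condition is necessary and sufficient for the corresponding problem on three diagonal blocks. For $p=5$, the law exists for all real degrees of freedom $\nu\geq 1$ as soon as one triangle of partial correlations has nonnegative product. The proof uses an explicit positive density that replaces the Wishart density on a hyperplane, one unit below Gindikin's range. An explicit open set of $5\times 5$ matrices remains undecided.
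\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Sigma$ be a positive definite $p\times p$ matrix and write $T=\diag(t_1,\ldots,t_p)$. A real number $\nu>0$ is \emph{admissible} for $\Sigma$ if there is a probability measure $\mu$ with
\begin{equation}\label{eq:gamma}
\det(I+\Sigma T)^{-\nu/2}\,\,=\,\int_{\R^p_{\geq 0}}e^{-\langle t,y\rangle}\,d\mu(y)
\qquad\hbox{for all } t\in\R^p_{>0}.
\end{equation}
This measure is the \emph{multivariate gamma distribution} of Krishnamoorthy and Parthasarathy \cite{KP}, with $\nu$ degrees of freedom. Every positive integer is admissible, since we can add the coordinatewise squares of $\nu$ independent Gaussian vectors. Which other values of $\nu$ are allowed?

The same problem asks for the existence of permanental vectors with a symmetric kernel \cite{VJ}. It also matters for Royen's extension of the Gaussian correlation inequality to gamma laws \cite{Roy14}. Griffiths \cite{Gri} and Bapat \cite{Bap} characterized the matrices $\Sigma$ for which every $\nu>0$ is admissible. For arbitrary $\Sigma$, Royen \cite[Theorem 2]{Roy16} proved that every $\nu>\lfloor (p-1)/2\rfloor$ is admissible. At the end of his paper he asked about the next interval.

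\begin{ques}[Royen \cite{Roy16}]\label{q:royen}
Let $p\geq 5$. Is there a $p\times p$ covariance matrix for which some $\nu$ with $\lfloor (p-3)/2\rfloor<\nu<\lfloor (p-1)/2\rfloor$ is inadmissible?
\end{ques}

General results on inverse powers of polynomials do not reach this interval. Wei's theorem for hyperbolic polynomials \cite{Wei} needs an exponent that is quadratic in the number of variables. Salazar's bound for spanning tree polynomials \cite{Sal} improves on the Wishart range only when the treewidth is smaller than that of the complete graph.

We do not settle Question \ref{q:royen} in full. For each odd $p$, we prove that the entire interval is admissible unless $K=\Sigma^{-1}$ satisfies an explicit list of inequalities. In the first case $p=5$, all ten products $K_{ij}K_{jl}K_{li}$ must be positive in any counterexample. Only $16$ of the $1024$ choices of signs for the off-diagonal entries of $K$ have this property.

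The plan is as follows. Section \ref{sec2} collects the Wishart integrals that we need. It shows how a factorization $K=D-FF^T$ reduces \eqref{eq:gamma} to a problem about smaller matrices.

In Section \ref{sec3} we restrict the Laplace transform of the Wishart law to a hyperplane. Theorem \ref{thm:hyper} represents this restriction by a positive density in a range where the Wishart law itself does not exist. Section \ref{sec4} combines this density with a classical fact from factor analysis. The outcome is Theorem \ref{thm:five}, our main result for $p=5$.

Section \ref{sec5} treats all odd $p=2k+1$. We keep track of three diagonal blocks, of sizes $k$, $k$ and $1$. Theorem \ref{thm:odd} gives an exact criterion for the existence of their joint law in Royen's interval. In Section \ref{sec6} we note that known results answer Question \ref{q:royen} for $p=6$, and we describe what is left open.

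\section{Wishart Integrals}\label{sec2}

Let $C$ be an open convex cone in a real vector space of finite dimension. A smooth function $f$ on $C$ is \emph{completely monotone} if $(-1)^r\partial_{v_1}\cdots\partial_{v_r}f\geq 0$ for all $r\geq 0$ and all $v_1,\ldots,v_r\in C$. By the Bernstein--Hausdorff--Widder--Choquet theorem \cite[Theorem 2.2]{SS}, this holds if and only if $f$ is the Laplace transform of a positive measure on the dual cone. Hence $\nu$ is admissible for $\Sigma=K^{-1}$ if and only if $\det(K+T)^{-\nu/2}$ is completely monotone on $\R^p_{>0}$.

\begin{rem}\label{rem:closed}
The derivatives of $\det(K+T)^{-\nu/2}$ depend continuously on $K$ and $\nu$. Admissibility is therefore a closed condition on the pair $(K,\nu)$. The same holds when $T$ ranges over block diagonal matrices.
\end{rem}

We write $\Sym_m$ for the space of real symmetric $m\times m$ matrices and $\Pi_m$ for its cone of positive definite matrices. We use Gindikin's theorem \cite{Gin} in the form given by Scott and Sokal.

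\begin{thm}[{\cite[Theorem 1.3]{SS}}]\label{thm:gindikin}
Let $\nu>0$. The function $\det(X)^{-\nu/2}$ is completely monotone on $\Pi_m$ if $\nu$ is an integer or $\nu\geq m-1$. For all other $\nu$, it is not completely monotone on any nonempty open convex subcone of $\Pi_m$.
\end{thm}

In the continuous range there is an explicit formula. It involves the multivariate gamma function $\Gamma_m(\nu/2)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma((\nu-j)/2)$.

\begin{thm}[Herz \cite{Herz}; see {\cite[Chapter 7]{Mui}}]\label{thm:herz}
Let $\nu>m-1$, let $X\in\Pi_m$, and let $\Omega$ be positive semidefinite. Then
$$
\det(X)^{-\nu/2}e^{\tr(\Omega X^{-1})}\,=\,
\int_{\Pi_m}e^{-\tr(XY)}\,\frac{\det(Y)^{(\nu-m-1)/2}}{\Gamma_m(\nu/2)}\,\,{}_0F_1(\nu/2;\Omega Y)\,dY .
$$
Here ${}_0F_1(\nu/2;\Omega Y)$ is a series of zonal polynomials. Its terms are nonnegative, and it equals $1$ when $\Omega=0$.
\end{thm}

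Taking $\Omega=0$, we see that for $\nu>m-1$ the Wishart density $w$ satisfies
\begin{equation}\label{eq:mgf}
\det(I-Z)^{-\nu/2}\,\,=\,\int_{\Pi_m}e^{\tr(ZY)}\,w(Y)\,dY
\end{equation}
for all symmetric matrices $Z\prec I$. The next lemma needs \eqref{eq:mgf} only on a subspace. It is a block version of Royen's representation for factor models \cite[(1.4)]{Roy16}. Substitutions of this kind inside a Laplace integral also appear in \cite[Section 3]{SS} and \cite[Lemma 6.3]{KMS}.

Fix a partition of $\{1,\ldots,p\}$ into blocks $P_1,\ldots,P_r$. Let $V\subset\Sym_p$ be the space of block diagonal matrices, and set $V^+=V\cap\Pi_p$.

\begin{lem}\label{lem:subst}
Let $K=D-FF^T$ be positive definite, where $D\in V$ and $F\in\R^{p\times m}$. Let $\nu>\max_j|P_j|-1$. Suppose that a measurable function $w\geq 0$ satisfies \eqref{eq:mgf} for all $Z\prec I$ in the subspace $F^TVF$. Then $X\mapsto\det(K+X)^{-\nu/2}$ is completely monotone on $V^+$. In particular, $\nu$ is admissible for $K^{-1}$.
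\end{lem}

\begin{proof}
The matrix $D=K+FF^T$ is positive definite. For $X\in V^+$ put $Z=F^T(D+X)^{-1}F$. This matrix lies in $F^TVF$. Since $D+X-FF^T$ is positive definite, Schur complements give
$$
Z\prec I\qquad\hbox{and}\qquad \det(K+X)\,=\,\det(D+X)\det(I-Z).
$$
Let $D_j$ and $X_j$ be the diagonal blocks of $D$ and $X$, and let $F_j$ consist of the rows of $F$ indexed by $P_j$. By \eqref{eq:mgf}, the function $\det(K+X)^{-\nu/2}$ equals
$$
\int_{\Pi_m}\prod_{j=1}^r\Bigl(\det(D_j+X_j)^{-\nu/2}\exp\tr\bigl(F_jYF_j^T(D_j+X_j)^{-1}\bigr)\Bigr)\,w(Y)\,dY .
$$
By Theorem \ref{thm:herz}, the $j$th factor is the Laplace transform in $X_j$ of a nonnegative kernel that depends measurably on $Y$. Tonelli's Theorem gives the first assertion. For the second, restrict $X$ to diagonal matrices.
\end{proof}

\section{Hyperplanes of Symmetric Matrices}\label{sec3}

Let $m\geq 2$ and $m-2<\nu<m-1$. There is no Wishart law with these parameters. We now show that \eqref{eq:mgf} nevertheless has a nonnegative solution $w$ when $Z$ is confined to a hyperplane $\{\tr(ZQ)=0\}$.

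Fix an indefinite matrix $Q\in\Sym_m$. For $Y\in\Pi_m$, let $\xi_1\geq\cdots\geq\xi_m$ be the eigenvalues of $Y^{-1/2}QY^{-1/2}$. Then $\xi_1>0>\xi_m$. We define the following functions of $Y$:
$$
a=\frac1{\xi_1},\qquad b=-\frac1{\xi_m},\qquad \theta=\frac{4ab}{(a+b)^2},\qquad
\sigma_1=\sum_{i=2}^{m-1}\xi_i,\qquad \sigma_2=\sum_{i=2}^{m-1}\xi_i^2 .
$$
Thus $Y+tQ$ is positive definite precisely for $-a<t<b$. We use the parameter $\lambda=(\nu-m-1)/2$, and we set
\begin{align*}
R_\lambda(Y)&\,=\,\theta\cdot\biggl(\frac{2\lambda+3}{2}+\frac{ab}{4(\lambda+2)}\Bigl((\lambda\sigma_1-\tr Q)^2-\lambda\sigma_2\Bigr)\biggr),\\
c(\lambda)&\,=\,(\lambda+1)\,\Gamma_m(\nu/2)\,=\,\pi^{m(m-1)/4}\,\Gamma(\lambda+2)\prod_{j=1}^{m-1}\Gamma\Bigl(\lambda+1+\frac j2\Bigr).
\end{align*}

\begin{thm}\label{thm:hyper}
Let $m-2<\nu\leq m+1$. Then
$$
w(Y)\,\,=\,\,c(\lambda)^{-1}\,e^{-\tr Y}\det(Y)^{\lambda}\,R_\lambda(Y)
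$$
is positive on $\Pi_m$. It satisfies \eqref{eq:mgf} for all $Z\prec I$ with $\tr(ZQ)=0$.
\end{thm}

The power $\det(Y)^\lambda$ is not integrable near the boundary of $\Pi_m$ when $\lambda\leq -1$. We first check that the factor $R_\lambda$ repairs this.

\begin{lem}\label{lem:conv}
For $Z\prec I$, the integral $\int_{\Pi_m}e^{\tr((Z-I)Y)}\det(Y)^\lambda R_\lambda(Y)\,dY$ converges absolutely and is holomorphic in $\lambda$ on the half-plane ${\rm Re}(\lambda)>-3/2$.
\end{lem}

\begin{proof}
Let $\lambda$ range over a compact subset of the half-plane. Choose $0<\eta<1/2$ such that ${\rm Re}(\lambda)>-1-\eta$ on this set. Below, $C$ denotes constants that do not depend on $Y$ or $\lambda$.

Let $M_1\geq M_2$ be the two largest among $|\xi_1|,\ldots,|\xi_m|$. Then $M_1=1/\min(a,b)$. The numbers $1/\max(a,b)$ and $|\xi_2|,\ldots,|\xi_{m-1}|$ are at most $M_2$. It follows that
$$
\theta\leq\frac{4M_2}{M_1},\qquad \theta ab\leq\frac{4}{M_1^2},\qquad \sigma_1^2\leq m\sigma_2\leq m^2M_2^2 .
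$$
Since $Q$ is indefinite, we also have $a,b\leq C\tr Y$. Therefore
\begin{equation}\label{eq:Rbound}
|R_\lambda(Y)|\,\leq\,C\,(1+\tr Y)^2\,M_2/M_1 .
\end{equation}

Let $y_1\leq\cdots\leq y_m$ be the eigenvalues of $Y$, and let $v$ be a unit eigenvector for $y_1$. Evaluating the quadratic form $Y^{-1/2}QY^{-1/2}$ at $v$ gives $M_1\geq|v^TQv|/y_1$. The norm of its second exterior power is $M_1M_2$, so $M_1M_2\leq\|Q\|^2/(y_1y_2)$. As $M_2/M_1\leq 1$, we obtain
\begin{equation}\label{eq:ratio}
M_2/M_1\,\leq\,(M_2/M_1)^\eta\,\leq\,C\,(y_1/y_2)^\eta\,|v^TQv|^{-2\eta}.
\end{equation}

The function $|v^TQv|^{-2\eta}$ is integrable on the unit sphere. Indeed, in suitable linear coordinates the form $Q$ equals $z_1z_2+q(z_3,\ldots,z_m)$, and
$$
\int_{-1}^1|z_1z_2+q|^{-2\eta}\,dz_1\,\leq\,C\,|z_2|^{-2\eta}.
$$
This proves integrability near the origin, and homogeneity gives the claim.

In spectral coordinates, $dY$ is a constant times the product of Haar measure on $O(m)$ and $\prod_{i<j}(y_j-y_i)\,dy$. The Vandermonde factor is at most $\prod_jy_j^{j-1}$. We insert \eqref{eq:Rbound} and \eqref{eq:ratio} and integrate over $O(m)$. For some $\delta>0$, the remaining integrand is at most
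$$
C\,e^{-\delta(y_1+\cdots+y_m)}\;y_1^{{\rm Re}(\lambda)+\eta}\;y_2^{{\rm Re}(\lambda)+1-\eta}\,\prod_{j=3}^m y_j^{{\rm Re}(\lambda)+j-1}.
$$
All exponents exceed $-1$, uniformly on our compact set. So the integral converges absolutely and locally uniformly in $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
The hypothesis says that $-3/2<\lambda\leq 0$. In this range both $c(\lambda)$ and $R_\lambda(Y)$ are positive. We must show that
\begin{equation}\label{eq:claim}
c(\lambda)\det(I-Z)^{-\nu/2}\,=\,\int_{\Pi_m}e^{\tr((Z-I)Y)}\det(Y)^\lambda R_\lambda(Y)\,dY .
\end{equation}
By Lemma \ref{lem:conv}, both sides are holomorphic for ${\rm Re}(\lambda)>-3/2$. We may thus assume that $\lambda$ is real and $\lambda>2$. By Theorem \ref{thm:herz}, the left side of \eqref{eq:claim} is then the same integral with $R_\lambda$ replaced by the constant $\lambda+1$. By Fubini's Theorem, it suffices to compare the two integrals on each line parallel to $Q$. The factor $e^{\tr(ZY)}$ is constant on such a line.

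Parametrize the intersection of the line with $\Pi_m$ as $Y(s)=Y_0+s\rho\,Q$, where $\rho>0$ and $-1<s<1$. At the point $Y(s)$ we have
$$
a=\rho(1+s),\qquad b=\rho(1-s),\qquad \theta=1-s^2,\qquad ab=\rho^2\theta .
$$
Write $\det Y(s)=(1-s^2)g(s)$, where $g$ is a polynomial that is positive on $(-1,1)$. Let $f(s)=g(s)^\lambda e^{-\tr Y(s)}$. This function is twice continuously differentiable on $[-1,1]$. From $\det(Y+tQ)=\det(Y)\prod_{i=1}^m(1+t\xi_i)$ we get
$$
g(s+t/\rho)\,=\,g(s)\prod_{i=2}^{m-1}(1+t\xi_i),
$$
where the $\xi_i$ are evaluated at $Y(s)$. Taking two logarithmic derivatives at $t=0$ yields
\begin{equation}\label{eq:f2}
f''\,=\,\rho^2\bigl((\lambda\sigma_1-\tr Q)^2-\lambda\sigma_2\bigr)f .
\end{equation}
The function $\theta=1-s^2$ satisfies
$$
(\lambda+1)\,\theta^\lambda\,=\,\frac{2\lambda+3}{2}\,\theta^{\lambda+1}+\frac{(\theta^{\lambda+2})''}{4(\lambda+2)} .
$$
Multiply by $f$ and integrate by parts twice. The boundary terms vanish. Using \eqref{eq:f2} and $\rho^2\theta^2=\theta ab$, we find
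$$
(\lambda+1)\int_{-1}^1\theta^\lambda f\,ds\,\,=\,\int_{-1}^1\theta^\lambda f\,R_\lambda(Y(s))\,ds .
$$
Since $\theta^\lambda f=\det(Y)^\lambda e^{-\tr Y}$, this is the required identity on the line.
\end{proof}

\begin{exmp}
Let $m=2$ and $Q=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, so that $Z$ is diagonal. Here $\theta=\det(Y)/(Y_{11}Y_{22})$, and $w$ is a multiple of
$$
e^{-Y_{11}-Y_{22}}\det(Y)^{(\nu-1)/2}/(Y_{11}Y_{22}).
$$
Integrating out $Y_{12}$ gives two independent gamma variables with shape $\nu/2$, as it should.
\end{exmp}

Suppose that $K=D-FF^T$, where $D$ is diagonal and $F$ has rank $m$. By the Woodbury formula, $\Sigma=K^{-1}$ is the sum of $D^{-1}$ and a positive semidefinite matrix of rank $m$. Royen calls such matrices \emph{$m$-factorial}, and he notes that all $\nu>m-1$ are admissible for them \cite[Section 1]{Roy16}. We gain one unit when the rows of $F$ lie on a quadric.

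\begin{cor}\label{cor:factor}
Let $K=D-FF^T$ be positive definite, where $D$ is diagonal and $F\in\R^{p\times m}$ has rank $m\geq 2$. Suppose that a nonzero quadratic form vanishes on all rows of $F$. Then every positive $\nu\geq m-2$ is admissible for $K^{-1}$. Such a form always exists if $p<\binom{m+1}{2}$.
\end{cor}

\begin{proof}
Let $Q$ be the matrix of the form. The zeros of a nonzero semidefinite form lie in a proper subspace, while the rows of $F$ span $\R^m$. Hence $Q$ is indefinite. For diagonal $X$ we have $\tr(F^TXFQ)=0$. We apply Lemma \ref{lem:subst} with blocks of size one. For $m-2<\nu\leq m+1$ we take $w$ from Theorem \ref{thm:hyper}, and for larger $\nu$ we take the Wishart density. The endpoint follows from Remark \ref{rem:closed}. The last sentence is a dimension count.
\end{proof}

\section{Five Variables}\label{sec4}

Five points in the projective plane always lie on a conic. To apply Corollary \ref{cor:factor} when $p=5$, we therefore need a representation with three factors. The relevant criterion is a classical result in factor analysis, due to Reiers{\o}l \cite{Rei} and Shapiro \cite{Sha}. We include a proof of the case that we use.

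\begin{lem}\label{lem:frisch}
Let $K\in\Sym_p$ satisfy $K_{ij}K_{jl}K_{li}<0$ for three distinct indices $i,j,l$. Then there is a diagonal matrix $D$ such that $D-K$ is positive semidefinite of rank at most $p-2$.
\end{lem}

\begin{proof}
Suppose not. Since we can add multiples of $I$ to $D$, the smallest eigenvalue of $D-K$ is then simple for every diagonal $D$. Let $u=u(D)$ be a corresponding unit eigenvector. The projection $uu^T$ depends continuously on $D$.

We claim that no coordinate of $u$ vanishes. Assume $u_r=0$, and shift $D$ so that $H=D-K$ has smallest eigenvalue $0$. Let $s\geq 0$ be maximal such that $H-se_re_r^T$ is positive semidefinite. The vector $u$ lies in the kernel of $H-s'e_re_r^T$ for all $s'$. By simplicity, $H-se_re_r^T$ is positive definite on $u^\perp$. So $s$ can be increased, which is a contradiction. The claim implies that each product $u_qu_r$ has a sign that does not depend on $D$.

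Now fix $q\neq r$ with $K_{qr}\neq 0$. Choose $D$ so that $D-K$ has diagonal entries $0$ in positions $q,r$ and diagonal entries $s>0$ elsewhere. Its smallest eigenvalue is at most $-|K_{qr}|$. Hence
$$
s\sum_{n\neq q,r}u_n^2\,\,-\sum_{n\neq n'}K_{nn'}u_nu_{n'}\,\leq\,-|K_{qr}| .
$$
As $s\to\infty$, the coordinates $u_n$ with $n\neq q,r$ tend to zero. Thus $K_{qr}u_qu_r>0$ for large $s$, and hence for every $D$. Multiplying these inequalities for the pairs $ij$, $jl$ and $li$ gives $K_{ij}K_{jl}K_{li}>0$, contrary to our hypothesis.
\end{proof}

We can now prove our main result on the five-variate gamma law. The partial correlations of $\Sigma$ have the signs of the numbers $-K_{ij}$, so the hypothesis below is the one stated in the abstract.

\begin{thm}\label{thm:five}
Let $\Sigma$ be a positive definite $5\times 5$ matrix with inverse $K$. If $K_{ij}K_{jl}K_{li}\leq 0$ for some three distinct indices $i,j,l$, then every real $\nu\geq 1$ is admissible for $\Sigma$.
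\end{thm}

\begin{proof}
A zero product can be made negative by an arbitrarily small perturbation of $K$. By Remark \ref{rem:closed}, we may assume that the product is negative and that $\nu>1$. Lemma \ref{lem:frisch} gives $K=D-FF^T$ with $D$ diagonal and ${\rm rank}(F)\leq 3$. If the rank is $3$, then Corollary \ref{cor:factor} applies because $5<\binom42$. Otherwise we can choose $F\in\R^{5\times 2}$, and Lemma \ref{lem:subst} applies with the Wishart density.
\end{proof}

In particular, the conclusion holds whenever $K$ has a zero entry. This covers every Gaussian graphical model on five vertices, other than the complete graph.

\begin{exmp}\label{ex:pentagon}
Let $E$ be the $5\times 2$ matrix with rows $(\cos(2\pi j/5),\sin(2\pi j/5))$, and let $K=I+EE^T$. Then
$$
K_{12}K_{23}K_{31}\,=\,\cos^2(2\pi/5)\cos(4\pi/5)\,<\,0,
$$
so all $\nu\geq 1$ are admissible. The matrix $\frac25EE^T$ is an orthogonal projection of rank $2$. Hence $D=\frac72I$ is an explicit solution in Lemma \ref{lem:frisch}.
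\end{exmp}

\section{Odd Dimensions}\label{sec5}

Let $p=2k+1$ with $k\geq 1$. Royen's proof splits the indices into two blocks, of sizes $k$ and $k+1$. We use three blocks instead. Fix a partition
$$
\{1,\ldots,p\}\,=\,A\sqcup B\sqcup\{i\}\qquad\hbox{with}\quad |A|=|B|=k,
$$
and let $V$ be the corresponding space of block diagonal matrices. For $J\in\Sym_p$, we write $J_{BA}$ for the submatrix with rows $B$ and columns $A$. If $J_{BA}$ is invertible, then we define the real number
$$
h(J)\,\,=\,\,J_{iA}\,(J_{BA})^{-1}J_{Bi}.
$$
It depends only on the entries outside the diagonal blocks, and $h(-J)=-h(J)$.

\begin{lem}\label{lem:complete}
If $h(J)>0$ then there is a matrix $F\in\R^{p\times k}$ with $FF^T-J\in V$. Its row blocks $F_A$ and $F_B$ are invertible, and its row $F_i$ is nonzero.
\end{lem}

\begin{proof}
The column vectors $r=(J_{BA})^{-1}J_{Bi}$ and $s=J_{Ai}$ satisfy $s^Tr>0$. Hence
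$$
G\,\,=\,\,\frac{ss^T}{s^Tr}+I-\frac{rr^T}{r^Tr}
$$
is positive definite, and $Gr=s$. Set $F_A=G^{1/2}$, $\,F_B=J_{BA}G^{-1/2}$ and $F_i=r^TG^{1/2}$. Then $F_BF_A^T=J_{BA}$, $\,F_AF_i^T=J_{Ai}$ and $F_BF_i^T=J_{Bi}$.
\end{proof}

For integer $\nu$, the function in the next theorem is, up to a constant, the Laplace transform of the three diagonal blocks of a Wishart matrix.

\begin{thm}\label{thm:odd}
Let $K\in\Pi_{2k+1}$ with $K_{BA}$ invertible, and let $k-1<\nu<k$. The function $X\mapsto\det(K+X)^{-\nu/2}$ is completely monotone on $V^+$ if and only if $h(K)\leq 0$.
\end{thm}

\begin{proof}
Suppose first that $h(K)<0$. Lemma \ref{lem:complete}, applied to $J=-K$, gives $K=D-FF^T$ with $D\in V$ and $F\in\R^{p\times k}$. Since $\nu>k-1$, Lemma \ref{lem:subst} applies with the Wishart density on $\Pi_k$. The number $h(K)$ is a nondegenerate bilinear form in the vectors $K_{iA}$ and $K_{Bi}$. So every matrix with $h=0$ is a limit of matrices with $h<0$, and Remark \ref{rem:closed} completes the if direction.

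Now let $h(K)>0$, and assume that our function is completely monotone. Lemma \ref{lem:complete} gives $K=FF^T+E$ with $E\in V$. The function
$$
\varphi(X)\,=\,\det(FF^T+X)^{-\nu/2}
$$
is real analytic on $V^+$. By assumption, there is a positive measure $\mu$ on the closure of $V^+$ such that $\varphi(X)=\int e^{-\tr(XY)}d\mu(Y)$ whenever $X-E\in V^+$.

This formula extends to all $X\in V^+$. Indeed, $t\mapsto\varphi(X+tI)$ is real analytic on a neighborhood of $[0,\infty)$. For large $t$ it is the Laplace transform of a positive measure on $\R_{\geq0}$. Such a transform is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid}. Hence the integral converges at $t=0$, with value $\varphi(X)$. We conclude that $\varphi$ is completely monotone on $V^+$.

Let the columns of $U\in\R^{p\times(k+1)}$ be an orthonormal basis of $\ker(F^T)$. The expression $\epsilon^{-(k+1)}\det(FF^T+\epsilon X)$ is a polynomial in $\epsilon$ and $X$. Its value at $\epsilon=0$ is $\det(F^TF)\det(U^TXU)$. Letting $\epsilon\to 0$ shows that $\det(U^TXU)^{-\nu/2}$ is completely monotone on $V^+$.

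We claim that $X\mapsto U^TXU$ maps $V$ onto $\Sym_{k+1}$. On $\ker(F^T)$ we use the coordinates $z=F_A^Tx_A$ and $x_i$. Then $F_B^Tx_B=-(z+x_iv)$, where $v=F_i^T\neq 0$. The restrictions of the forms in $V$ are spanned by $x_i^2$, the quadratic forms in $z$, and the quadratic forms in $z+x_iv$. For all linear forms $\ell$ and $\ell'$, this span contains
$$
x_i\bigl(\ell(z)\ell'(v)+\ell'(z)\ell(v)\bigr).
$$
Fix $\ell'$ with $\ell'(v)=1$. Taking $\ell=\ell'$ gives $x_i\ell'(z)$, and then an arbitrary $\ell$ gives $x_i\ell(z)$. This proves the claim.

The image of $V^+$ is therefore an open convex subcone of $\Pi_{k+1}$ on which $\det^{-\nu/2}$ is completely monotone. Since $\nu<k$ is not an integer, this contradicts Theorem \ref{thm:gindikin}.
\end{proof}

The proof of the if direction works for all $\nu>k-1$. We restrict to diagonal matrices and use Remark \ref{rem:closed} for the endpoint.

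\begin{cor}\label{cor:odd}
Let $\Sigma$ be positive definite of odd size $p$, with inverse $K$. Suppose that $K_{BA}$ is invertible and $h(K)\leq 0$ for at least one partition $A\sqcup B\sqcup\{i\}$ as above. Then every positive $\nu\geq(p-3)/2$ is admissible for $\Sigma$.
\end{cor}

\begin{exmp}
For $k=1$ we have $h(K)=K_{31}K_{23}/K_{21}$. Here Theorem \ref{thm:odd} is the Griffiths--Bapat criterion \cite{Bap,Gri} for infinite divisibility of the trivariate gamma law.
\end{exmp}

\begin{exmp}
For $k=2$, neither Theorem \ref{thm:five} nor Corollary \ref{cor:odd} contains the other. Consider a positive definite matrix $K$ with positive entries such that
$$
K_{BA}=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad K_{iA}=\begin{pmatrix}3&1\end{pmatrix},\qquad K_{Bi}=\begin{pmatrix}1\\3\end{pmatrix}.
$$
All triangle products are positive, but $h(K)=-1$. On the other hand, the matrix in Example \ref{ex:pentagon} has $h(K)=E_iE_i^T=1$ for every partition. For that matrix and $1<\nu<2$, the five-variate gamma law exists, although it does not extend to any three diagonal blocks of sizes $2,2,1$.
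\end{exmp}

\section{The Remaining Cases}\label{sec6}

For $p=6$ the answer to Question \ref{q:royen} is yes. This is a direct consequence of Theorem \ref{thm:gindikin}, by an argument used in \cite{SS} and by Br\"and\'en \cite{Bra}. We record it for comparison with Theorem \ref{thm:five}.

\begin{prop}
For each $1<\nu<2$ there is a positive definite $6\times 6$ matrix for which $\nu$ is inadmissible.
\end{prop}

\begin{proof}
Choose $v_1,\ldots,v_6\in\R^3$ such that the matrices $v_jv_j^T$ form a basis of $\Sym_3$, and let $\Sigma_0$ be their Gram matrix. Suppose that $\nu$ is admissible for $\Sigma_0+\epsilon I$ for all $\epsilon>0$. Letting $\epsilon\to0$, we see that
$$
\det(I+\Sigma_0T)^{-\nu/2}\,=\,\det\Bigl(I+\sum_jt_jv_jv_j^T\Bigr)^{-\nu/2}
$$
is completely monotone. We replace $t$ by $st$, multiply by $s^{3\nu/2}$, and let $s\to\infty$. Then $\det^{-\nu/2}$ is completely monotone on the open cone spanned by the $v_jv_j^T$. This contradicts Theorem \ref{thm:gindikin}.
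\end{proof}

The six vectors in this proof lie on no conic. This is the feature that separates six variables from five.

Our methods do not improve Royen's bound for general matrices of even size $p\geq 8$. For odd $p$, a matrix as in Question \ref{q:royen} must have $h(K)>0$ for every partition for which $h(K)$ is defined. For $p=5$ it must, in addition, have ten positive triangle products. Equivalently, all entries of $K$ must become positive after changing the signs of some coordinates. These conditions hold on a nonempty open set.

\begin{exmp}
Let $K=I+(1+ij)_{1\leq i,j\leq 5}$. All entries are positive, and $h(K)=1+i^2$ for each partition with singleton $\{i\}$. We do not know whether every $\nu\in(1,2)$ is admissible for $K^{-1}$. By Theorem \ref{thm:odd}, this cannot be shown by constructing the joint law of three diagonal blocks of sizes $2,2,1$.
\end{exmp}

\end{document}
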